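\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{remark}[1][Remark.]{\begin{trivlist}
\item[\hskip\labelsep\textsc{#1}]}{\end{trivlist}}
\numberwithin{equation}{section}

\title{On the combinatorial modulus below the conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ahlfors regular conformal dimension of a compact metric space is known to be the infimum of the exponents $p$ for which the combinatorial moduli $M_{p,k}$ tend to zero. We show that decay is much more than is needed, and we find the weakest growth condition on $M_{p,k}$ which bounds the dimension. For $1\le p<q$, an estimate $M_{p,k}=O(m_k)$ forces the dimension to be less than $q$ if and only if an explicit series of Wiener type diverges. For nondecreasing $m_k$, the condition is $\sum_k m_k^{-1/(q-1)}=\infty$.
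\end{abstract}

\maketitle

\begin{quote}
\footnotesize{\textsc{Keywords}: conformal dimension, combinatorial modulus, critical exponent, Wiener criterion, Laakso space.}
\end{quote}
\tableofcontents

\section{Introduction}

This article deals with upper bounds for the conformal dimension of a compact metric space $(X,d)$. A distance $\theta$ on $X$ belongs to the \emph{conformal gauge} of $d$ if, for some increasing homeomorphism $\varphi$ of $[0,\infty)$,
$$\frac{\theta(x,z)}{\theta(y,z)}\le\varphi\left(\frac{d(x,z)}{d(y,z)}\right)\quad\text{whenever }y\ne z.$$
It is \emph{Ahlfors $q$-regular} if some Borel measure gives each ball of radius $r\le\diam X$ a mass comparable to $r^q$. The infimum of the $q$ for which the gauge contains such a distance is the \emph{Ahlfors regular conformal dimension} $\dim_{AR}X$. This is the version, due to Bourdon and Pajot \cite{BP}, of an invariant of Pansu \cite{Pa}. The infimum of the Assouad dimensions of the distances in the gauge is denoted by $\dim_{CA}X$. It is finite exactly when $X$ is doubling, and it equals $\dim_{AR}X$ when $X$ is also uniformly perfect \cite[Proposition 2.2.6]{MT}.

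Both numbers can be read from discrete approximations of $X$. Put $r_n=4^{-n}$, and let $V_n$, $n\ge0$, be an increasing sequence of maximal $r_n$-separated subsets of $X$. The graph $G_n$ has vertex set $V_n$, and two vertices are neighbors if the open balls of radius $2r_n$ around them meet. For $v\in V_n$ and $k\ge1$, let $\Gamma_k(v)$ be the family of paths of $G_{n+k}$ which start in $B(v,r_n)$ and end outside $B(v,2r_n)$. A function $\rho:V_{n+k}\to[0,\infty)$ is \emph{admissible} if its sum over the vertex set of each of these paths is at least $1$. We set
$$\Mod_p\Gamma_k(v)=\inf_{\rho\text{ admissible}}\ \sum_{u\in V_{n+k}}\rho(u)^p,\qquad M_{p,k}=\sup_{n\ge0}\ \sup_{v\in V_n}\Mod_p\Gamma_k(v).$$

\begin{theorem}[\cite{Ca13}, {\cite[Theorem 1.2]{Mu}}]\label{known}
If $X$ is compact and doubling, then
$$\dim_{CA}X=\inf\Big\{p>0:\liminf_{k\to\infty}M_{p,k}=0\Big\}.$$
\end{theorem}

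For uniformly perfect spaces this is the main theorem of Carrasco Piaggio \cite{Ca13}. It was obtained independently by Keith and Kleiner in unpublished work, and it builds on Keith and Laakso \cite{KL}. Murugan \cite{Mu} removed the uniform perfectness, and our normalization of the moduli is his. Other treatments are given in \cite{Ki,ESS}. Eriksson-Bique \cite{EB} proved that for connected, locally connected, quasiself-similar spaces the same number is also the conformal Hausdorff dimension.

The difficult half of Theorem \ref{known} says that if $\liminf_kM_{p,k}=0$, then $\dim_{CA}X<q$ for every $q>p$. We ask how far this hypothesis can be relaxed. Equivalently, we ask how fast $M_{p,k}$ must grow when $p$ is below the dimension. The earlier answers known to us are qualitative. The moduli have a positive lower bound up to and including the critical exponent \cite[Section 3.4]{Ca13}. Bourdon and Kleiner \cite[Section 3]{BK} showed that they are unbounded below it for linearly connected, approximately self-similar spaces. Carrasco Piaggio \cite{Ca14} showed that a doubling, linearly connected continuum has conformal dimension one if each annulus can be cut by a bounded number of points, a situation in which $M_{1,k}$ is bounded.

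Our two main results give the exact answer. Let $1\le p<q$, and let $m=(m_k)_{k\ge1}$ be a sequence of real numbers $m_k\ge1$. For $j\ge0$ put $I_j=\{2^j,\dots,2^{j+1}-1\}$, and consider the mean of $m$ over $I_j$ defined by
$$\overline m_j=\Big(2^{-j}\sum_{k\in I_j}m_k^{-1/(p-1)}\Big)^{1-p}\ \text{ if }p>1,\qquad \overline m_j=\min_{k\in I_j}m_k\ \text{ if }p=1.$$
The \emph{Wiener series} of $m$ is
\begin{equation}\label{wiener}
W_{p,q}(m)=\sum_{j\ge0}2^j\,\overline m_j^{\,-1/(q-1)}.
\end{equation}

\begin{theorem}[Wiener criterion]\label{main}
Let $X$ be a compact doubling metric space and let $q>1$. There is a constant $K$, depending only on $q$ and the doubling constant, with the following property. Let $1\le p<q$, and suppose that $m_k\ge\max\{1,M_{p,k}\}$ for all $k$. If
$$W_{p,q}(m)>\frac K{q-p},$$
in particular if the series diverges, then $\dim_{CA}X<q$.
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
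Let $1\le p<q$, and let $m_k\ge1$ be any sequence with $W_{p,q}(m)<\infty$. Then there is a doubling, linearly connected continuum $X$ with $\dim_{AR}X=q$ and $M_{p,k}=O(m_k)$.
\end{theorem}

Thus \emph{the estimate $M_{p,k}=O(m_k)$ forces the conformal dimension to be less than $q$ if and only if $W_{p,q}(m)=\infty$}. No regularity of $m$ is assumed. When $m$ is nondecreasing, the condition does not involve $p$ and reads $\sum_km_k^{-1/(q-1)}=\infty$. For instance, growth of order $(k\log k)^{q-1}$ at a single exponent $p<q$ suffices, while growth of order $(k\log^{1+\epsilon}k)^{q-1}$ does not. In terms of rates of divergence we obtain the following.

\begin{corollary}\label{rates}
Let $X$ be compact and doubling, and let $1\le p<Q=\dim_{CA}X$. Then
$$\sum_{k\ge1}(1+M_{p,k})^{-1/(Q-1)}<\infty\qquad\text{and}\qquad\lim_{k\to\infty}\frac{M_{p,k}}{k^{Q-p}}=\infty.$$
Both assertions are optimal for all $1\le p<Q$. If $m_k\ge1$ is nondecreasing and $\sum_km_k^{-1/(Q-1)}<\infty$, then some space of conformal dimension $Q$ has $M_{p,k}=O(m_k)$. If $\psi(k)\to\infty$, then some space of conformal dimension $Q$ has $M_{p,k}\le\psi(k)k^{Q-p}$ for infinitely many $k$.
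\end{corollary}

In particular, for $p\ge1$ and $\alpha\ge0$, a bound $M_{p,k}\le Ck^\alpha$ gives $\dim_{CA}X\le\max\{p,1+\alpha\}$ if it holds for all $k$, and $\dim_{CA}X\le p+\alpha$ if it holds for infinitely many $k$. So the conclusion $\dim_{CA}X\le p$ of Theorem \ref{known} already follows from $M_{p,k}=O(k^{p-1})$.

The case $p=1$ is a statement about cut sets. For bounded $m_k$ it is, up to the choice of radii, the criterion of \cite{Ca14}.

\begin{corollary}\label{cuts}
Let $X$ be a doubling, linearly connected continuum, and let $m_k\ge1$. Suppose that for all $x\in X$, $r>0$ and $k\ge1$, there are at most $m_k$ balls of radius $4^{-k}r$ whose union meets every continuum joining $B(x,r)$ to $X\setminus B(x,2r)$. Then $\dim_{AR}X<q$ for every $q>1$ with $W_{1,q}(m)=\infty$. In particular,
$$\dim_{AR}X\le1+\liminf_{k\to\infty}\frac{\log m_k}{\log k}.$$
\end{corollary}

We describe the proof of Theorem \ref{main}, which takes Theorem \ref{known} as an input. If the dimension is at least $q$, duality provides a random path whose energy is not concentrated at the finest scales. Small $p$-moduli force this path through bottlenecks near every ball that it visits. As in the inequality of Nash-Williams \cite{NW}, the energy spent in these bottlenecks is at least a constant times $W_{p,q}(m)$ times the energy of the ball. We would like to sum over all balls and conclude that $W_{p,q}(m)$ is bounded. The obstacle is that one bottleneck can serve many balls. We first pass to separated families of balls, and then control the remaining overlap, one path at a time, by an inequality for monotone functions on trees. This last step is where $p<q$ is needed.

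\begin{remark}[Remark 1.]
One cannot allow $p=q$, and the order $1/(q-p)$ in Theorem \ref{main} is the right one. The product of $[0,1]$ with a $(q-1)$-regular Cantor set has conformal dimension $q$ \cite[Example 4.1.9]{MT}. For $v\in V_n$, the function equal to $4^{1-k}$ on $B(v,3r_n)$ is admissible for $\Gamma_k(v)$. Hence $M_{p,k}\le C4^{k(q-p)}$, uniformly in $p\in[1,q]$. This majorant is bounded for $p=q$, and for $p<q$ its Wiener series is at least $c/(q-p)$.
\end{remark}

\begin{remark}[Remark 2.]
Theorem \ref{sharp} proves optimality among doubling, linearly connected continua. It makes no claim about smaller classes, such as approximately self-similar spaces.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:criterion} contains the proof of Theorem \ref{main}. In Section \ref{sec:examples} we build the spaces of Theorem \ref{sharp}, by a variant of Laakso's construction \cite{La}. The two corollaries are deduced in Section \ref{sec:cons}.

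\subsection{Notations and elementary facts}
Continua have more than one point, so they are uniformly perfect. A space is \emph{linearly connected} if, for some $L$, any two distinct points $x,y$ lie in a continuum of diameter at most $L\,d(x,y)$. We fix a bound $D$ for the cardinality of an $r$-separated set contained in a ball of radius $300r$. It depends only on the doubling constant.

Vertices of different graphs $G_n$ are regarded as distinct. For $v\in V_n$ we write $|v|=n$ and $r_v=r_n$. Paths may repeat vertices, and their steps in $G_n$ have length less than $4r_n$. A path of $\Gamma_k(v)$ can be stopped when it first leaves $B(v,2r_v)$. Hence $\Mod_p\Gamma_k(v)$ is attained by a function which is at most $1$ and vanishes outside $B(v,3r_v)$. We call such a function \emph{optimal}. In particular, $M_{p,k}$ is nonincreasing in $p$.

For each $v\in V_{n+1}$ we choose a \emph{parent} $u\in V_n$ with $d(u,v)<r_n$. A vertex has at most $D$ children, and
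\begin{equation}\label{desc}
d(u,v)<\tfrac43r_u\quad\text{if $v$ is a descendant of $u$.}
\end{equation}
The number $|v|-|u|$ is the \emph{depth} of $v$ below $u$; a vertex is its own descendant at depth $0$. An \emph{antichain} is a set of vertices none of which descends from another. If $u$ is the parent of $v$, then $B(v,2r_v)\subset B(u,2r_u)$. So, replacing the vertices of a path $\gamma$ of $G_n$ by their ancestors in $V_\nu$, $\nu\le n$, we get a path $\gamma_\nu$ of $G_\nu$.

Given $1\le p<q$, we write
$$q'=\frac q{q-1},\qquad s=\frac{q-1}{p-1}\in(1,\infty].$$
For each $j$ there are numbers $\lambda_k\ge0$, $k\in I_j$, such that
\begin{equation}\label{lambda}
\sum_{k\in I_j}\lambda_k=2^j,\qquad\sum_{k\in I_j}\lambda_k^p\,m_k=2^j\,\overline m_j.
\end{equation}
For $p>1$ we take $\lambda_k=(\overline m_j/m_k)^{1/(p-1)}$. For $p=1$ we put all the mass on an index where $m_k$ is smallest. Note also that $\overline m_j\ge1$.

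\section{A Wiener criterion for the conformal dimension}\label{sec:criterion}

In this section $X$ is compact and doubling, and $1<q\le\dim_{CA}X$. Our task is to bound $W_{p,q}(m)$ from above.

\subsection{Random paths}
Let $\gamma$ be a random path in one of the graphs, and fix an initial level $n_0$. For the levels $\nu$ between $n_0$ and that of $\gamma$, and for $v\in V_\nu$, put
$$\eta(v)=\PP(v\in\gamma_\nu),\qquad E_\nu=\sum_{v\in V_\nu}\eta(v)^{q'},\qquad S_\nu=E_{n_0}+\dots+E_\nu.$$

\begin{lemma}\label{random}
For every integer $H\ge1$ there are integers $n_0\le n$ and a random path $\gamma$ of $G_{n+H}$, taking finitely many values, such that
\begin{enumerate}
\item[(i)] $\diam\gamma_\nu\ge80r_{n_0}$ for $n_0\le\nu\le n+H$;
\item[(ii)] $S_{n+H}\le2S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that this fails for some $H$. Take $k\ge H+4$ and a vertex $v$ with $\Gamma_k(v)\ne\emptyset$. Put $n_0=|v|+4$ and $n_1=|v|+k$.

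We use the probabilistic dual of the modulus (see \cite{AP}). Among the random simple paths of $\Gamma_k(v)$, let $\gamma$ minimize $E_{n_1}$. Moving the law of $\gamma$ toward the Dirac mass at a simple path $\zeta\in\Gamma_k(v)$ and differentiating, we find $\sum_{u\in\zeta}\eta(u)^{q'-1}\ge E_{n_1}$. So $\eta^{q'-1}/E_{n_1}$ is admissible, and
\begin{equation}\label{dual}
\Mod_q\Gamma_k(v)\le E_{n_1}^{1-q}.
\end{equation}

The endpoints of $\gamma$ are more than $r_v=256r_{n_0}$ apart. By \eqref{desc}, all the paths $\gamma_\nu$ with $n_0\le\nu\le n_1$ have diameter at least $80r_{n_0}$. Our assumption, applied to $\gamma_{n+H}$, therefore gives $S_{n+H}>2S_n$ for $n_0\le n\le n_1-H$. The first vertex of $\gamma_{n_0}$ takes at most $D$ values, so $E_{n_0}\ge D^{-q'}$. Also, $\eta(u)$ is at most the sum of $\eta$ over the children of $u$, so $E_\nu\le D^{q'}E_{\nu+1}$. Hence
$$2^{\lfloor(k-4)/H\rfloor}D^{-q'}\le S_{n_1}\le2(S_{n_1}-S_{n_1-H})\le2HD^{Hq'}E_{n_1}.$$
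With \eqref{dual}, this shows that $M_{q,k}\le C2^{-k(q-1)/H}$, where $C$ is independent of $k$.

An optimal function for $\Gamma_k(v)$ is supported on at most $D^{k+1}$ vertices. By H\"older's inequality, $M_{t,k}\le D^{(k+1)(1-t/q)}M_{q,k}^{t/q}$ for $t<q$. This tends to zero if $t$ is close to $q$. Theorem \ref{known} then gives $\dim_{CA}X<q$, a contradiction.
\end{proof}

From now on we fix $j_0\ge0$, and we take $n_0$, $n$ and $\gamma$ from Lemma \ref{random} with $H=2^{j_0+1}$.

\subsection{Two counting lemmas}
The first lemma extracts a large separated family from the vertices which are often visited. The count at the end of its proof is of the kind used to bound the size of well-separated pair decompositions \cite{CK}.

\begin{lemma}\label{packing}
Let $t>0$, and let $T$ be the set of vertices $v$ with $n_0\le|v|\le n$ and $\eta(v)\ge t$. There is a set $\mathcal A$ of vertices $a$, with $n_0\le|a|\le n$ and $\eta(a)\ge t/D$, such that $\#T\le4D\,\#\mathcal A$ and
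\begin{equation}\label{sep}
d(a,b)\ge9(r_a+r_b)\quad\text{for all distinct }a,b\in\mathcal A.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $T\neq\emptyset$. Let $T'$ be defined like $T$, with $t/D$ in place of $t$. Go through $T'$ in order of decreasing level, and put a vertex in $\mathcal A$ whenever this preserves \eqref{sep}. Then each $u\in T'$ is at distance less than $18r_u$ from $\mathcal A$.

By \eqref{sep} we can view $\mathcal A$ as a subset of $X$. Choose an increasing sequence $P_\nu$, $\nu\in\Z$, of maximal $4^{-\nu}$-separated subsets of $\mathcal A$. Each $u\in T'\cap V_\nu$ is at distance less than $19r_\nu$ from $P_\nu$.

Let $v\in T\cap V_\nu$. If $\gamma_\nu$ contains $v$, then by Lemma \ref{random}(i) it contains a vertex $v'$ with $40r_\nu\le d(v,v')<44r_\nu$. There are at most $D$ such vertices, so one of them, still called $v'$, belongs to $T'$. Take $z,z'\in P_\nu$ within $19r_\nu$ of $v$ and $v'$ respectively. Then $0<d(z,z')<82r_\nu<4^{4-\nu}$, so $z$ and $z'$ are not both in $P_{\nu-4}$. Thus $v$ lies within $63r_\nu$ of a point of $P_\nu\setminus P_{\nu-4}$.

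A point of $\mathcal A$ belongs to $P_\nu\setminus P_{\nu-4}$ for at most four values of $\nu$. For each of them, it is within $63r_\nu$ of at most $D$ vertices of $V_\nu$. This gives $\#T\le4D\,\#\mathcal A$.
\end{proof}

The second lemma is deterministic. Let $F$ be a finite rooted forest, and let $g:F\to(0,\infty)$ be a function which does not increase from a parent to a child. For $a\in F$, let $F_j(a)$ be the set of descendants of $a$ whose depth belongs to $I_j$. Given $\delta>0$, we say that $a$ is \emph{$(\delta,j)$-persistent} if $g(a)\ge\delta$ and
$$\sum_{v\in F_j(a)}g(v)^s\ge2^j\delta^s.$$
When $s=\infty$, the displayed condition is replaced by the existence of some $v\in F_j(a)$ with $g(v)\ge\delta$. Persistence is preserved when $\delta$ decreases.

\begin{lemma}[Tree inequality]\label{tree}
For $i\in\Z$ and $j\ge0$, let $\mathcal B_{i,j}\subset F$ be an antichain of $(2^i,j)$-persistent vertices. Then
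$$\sum_{i,j}2^{i+j}\,\#\mathcal B_{i,j}\le K_s\sum_{v\in F}g(v),\qquad\text{where }K_s=8+\frac2{1-2^{1-s}}.$$
\end{lemma}

\begin{proof}
The set $L_i=\{g\ge2^i\}$ contains the ancestors of its elements. Define the \emph{height} of $u\in L_i$ as the largest depth of a descendant of $u$ in $L_i$. Let $\mathcal B'_{i,j}$ consist of the elements of $\mathcal B_{i,j}$ of height at least $\lfloor2^{j-1}\rfloor$, and let $\mathcal B''_{i,j}$ consist of the others.

\smallskip
\noindent\underline{First case:} the sets $\mathcal B'_{i,j}$. A vertex of height $h\ge1$ has a child of height $h-1$. Since $\mathcal B'_{i,j}$ is an antichain, $L_i$ contains at least $\#\mathcal B'_{i,j}$ vertices of each integer height $h$ with $0\le h\le2^{j-1}$. We use $h=0$ for $j=0$, and the heights $2^{j-2}<h\le2^{j-1}$ for $j\ge1$. These sets of heights are disjoint, and the $j$-th one has at least $2^{j-2}$ elements. Hence $\sum_j2^j\#\mathcal B'_{i,j}\le4\#L_i$, and
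$$\sum_{i,j}2^{i+j}\,\#\mathcal B'_{i,j}\le4\sum_i2^i\,\#L_i\le8\sum_{v\in F}g(v).$$

\noindent\underline{Second case:} the sets $\mathcal B''_{i,j}$. They are empty if $j=0$ or $s=\infty$. Otherwise, let $a\in\mathcal B''_{i,j}$ and $v\in F_j(a)$. Then $g(v)<2^i$. The nearest ancestor of $v$ in $L_i$ is a descendant of $a$ of depth less than $2^{j-1}$. So it lies $h$ generations above $v$, with $2^{j-1}<h<2^{j+1}$.

The number $h$ depends only on $v$ and $i$. Given $v$ and $i$, there are therefore at most two possible values of $j$, and for each of them at most one possible $a$. By persistence, $2^{i+j}\le2^{i(1-s)}\sum_{v\in F_j(a)}g(v)^s$. Summing, we get
$$\sum_{i,j}2^{i+j}\,\#\mathcal B''_{i,j}\le2\sum_{v\in F}g(v)^s\sum_{i:\,2^i>g(v)}2^{i(1-s)}\le\frac2{1-2^{1-s}}\sum_{v\in F}g(v).$$
Adding the two estimates proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $1\le p<q$ and $m_k\ge\max\{1,M_{p,k}\}$. We apply Lemma \ref{tree} to the random forest $F$ formed by the vertices of the paths $\gamma_\nu$, $n_0\le\nu\le n+H$, and to the function
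$$g=\eta^{1/(q-1)}.$$
It is almost surely positive on $F$, and it does not increase from a parent to a child. Moreover $g^q=\eta g=\eta^{q'}$, so
\begin{equation}\label{mean}
\EE\sum_{v\in F}g(v)=S_{n+H}\le2S_n.
\end{equation}
For a vertex $a$, let $\mathcal N(a)$ be the set of $a'\in V_{|a|}$ with $d(a,a')<7r_a$. It has at most $D$ elements. The next lemma turns the bound on the moduli into persistent vertices.

\begin{lemma}\label{persist}
Let $n_0\le|a|\le n$, $\eta(a)\ge t>0$ and $0\le j\le j_0$. Put
$$\tau=\frac t{8D\,\overline m_j},\qquad\delta=\frac{\tau^{1/(q-1)}}{2D}.$$
With probability at least $t/2$, the set $\mathcal N(a)$ contains a $(\delta,j)$-persistent vertex of $F$.
\end{lemma}

\begin{proof}
For $k\in I_j$, let $\rho_k$ be the maximum of optimal functions for $\Mod_p\Gamma_k(b)$, taken over the vertices $b\in V_{|a|}$ with $d(a,b)<\frac73r_a$. Then $\sum\rho_k^p\le Dm_k$. The support of $\rho_k$ lies in $B(a,\frac{16}3r_a)$, so by \eqref{desc} it consists of descendants of elements of $\mathcal N(a)$.

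Suppose that $a\in F$. Then $\gamma_{|a|+k}$ contains a descendant of $a$, which lies in $B(b,r_a)$ for one of the above vertices $b$. By Lemma \ref{random}(i), a subpath of $\gamma_{|a|+k}$, possibly reversed, belongs to $\Gamma_k(b)$. So the sum of $\rho_k$ over $F\cap V_{|a|+k}$ is at least $1$.

Define $\sigma=\lambda_k\rho_k$ on $V_{|a|+k}$ for $k\in I_j$, and $\sigma=0$ elsewhere. By \eqref{lambda},
$$\sum_v\sigma(v)^p\le D2^j\,\overline m_j,\qquad\text{and}\qquad\sum_{v\in F}\sigma(v)\ge2^j\ \text{ if }a\in F.$$
Call a vertex $v$ in the support of $\sigma$ \emph{light} if $\eta(v)<\tau\sigma(v)^{p-1}$, and \emph{heavy} otherwise. We discard two events.

The first is that the sum of $\sigma$ over the light vertices of $F$ exceeds $2^{j-1}$. The expectation of this sum is at most $\tau\sum\sigma^p\le2^jt/8$, so this event has probability at most $t/4$. The second is that $F$ contains some $a'\in\mathcal N(a)$ with $\eta(a')<\tau$. It has probability at most $D\tau\le t/8$.

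With probability at least $t/2$, then, $a\in F$ and neither event occurs. In that case there is an $a'\in\mathcal N(a)$ such that the sum of $\sigma$ over the heavy descendants of $a'$ in $F$ is at least $2^j/(2D)$. This $a'$ belongs to $F$, so $g(a')\ge\tau^{1/(q-1)}\ge\delta$. Its heavy descendants $v$ in $F$ belong to $F_j(a')$ and satisfy
$$g(v)^{q-1}\ge(2D\delta)^{q-1}\sigma(v)^{p-1}.$$
If $p=1$, this gives $g(v)\ge\delta$. If $p>1$, it gives $g(v)^s\ge2D\delta^s\sigma(v)$, and the sum over these $v$ is at least $2^j\delta^s$. In both cases $a'$ is $(\delta,j)$-persistent.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $l\in\Z$, let $T_l$ be the set of vertices $v$ with $n_0\le|v|\le n$ and $g(v)\ge2^l$. Let $\mathcal A_l$ be the family which Lemma \ref{packing} associates to $T_l$. Its elements satisfy $\eta(a)\ge t_l:=2^{l(q-1)}/D$, and
\begin{equation}\label{mass}
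\sum_l2^lt_l\,\#\mathcal A_l\ge\frac1{4D^2}\sum_l2^{lq}\,\#T_l\ge\frac{S_n}{2^{q+2}D^2}.
\end{equation}
Put $c_0=(2D)^{-1}(8D^2)^{-1/(q-1)}$, and define integers $e_j$ by
$$2^{e_j}\le c_0\,\overline m_j^{\,-1/(q-1)}<2^{e_j+1}.$$
For $a\in\mathcal A_l$ and $j\le j_0$, let $\mathcal E(l,a,j)$ be the event that $\mathcal N(a)$ contains a $(2^{l+e_j},j)$-persistent vertex of $F$. By Lemma \ref{persist}, its probability is at least $t_l/2$.

Fix a value of $\gamma$. For each $l$ and $j\le j_0$, choose one such vertex for every $a\in\mathcal A_l$ for which $\mathcal E(l,a,j)$ occurs, and let $\mathcal B_{l+e_j,j}$ be the set of chosen vertices. If $b'\in\mathcal N(b)$ is a descendant of $a'\in\mathcal N(a)$, then $d(a,b)<9(r_a+r_b)$ by \eqref{desc}. So \eqref{sep} implies that the chosen vertices are distinct and form an antichain.

We apply Lemma \ref{tree}, take expectations and use \eqref{mean}:
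$$\sum_{j\le j_0}2^{j+e_j}\sum_l2^l\,\frac{t_l}2\,\#\mathcal A_l\le2K_sS_n.$$
Since $0<S_n<\infty$, it follows from \eqref{mass} that
$$\sum_{j\le j_0}2^j\,\overline m_j^{\,-1/(q-1)}\le\frac2{c_0}\sum_{j\le j_0}2^{j+e_j}\le\frac{2^{q+5}D^2}{c_0}K_s.$$
Finally, $s-1\ge(q-p)/(q-1)$, and $1-2^{-x}\ge x/2$ on $[0,1]$. Hence $K_s\le12(q-1)/(q-p)$. As $j_0$ is arbitrary, we have shown that $q\le\dim_{CA}X$ implies $W_{p,q}(m)\le K/(q-p)$, with $K$ depending only on $q$ and $D$.
\end{proof}

\section{Spaces with slowly growing moduli}\label{sec:examples}

In Sections \ref{sec:weight}--\ref{sec:proofsharp} we fix $1\le p<q$ and a sequence $m_k\ge1$ with $W_{p,q}(m)<\infty$. The letters $c$ and $C$ denote positive constants which depend only on these data. We put $\delta_j=\overline m_j^{\,-1/(q-1)}$, so that $\sum_j2^j\delta_j<\infty$.

The space will be a union of segments lying over $[0,1]$. A weight $\pi$ on the $4$-adic intervals prescribes how they branch: over an interval of weight $\pi$, about $\pi^{1-q}$ strands can be distinguished at the scale of that interval.

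\subsection{A weight on the $4$-adic intervals}\label{sec:weight}
Let $\mathcal U$ be the set of finite words in the letters $1,2$, including the empty word $\varnothing$. For $k\in I_j$, put $\ell_k=\lceil\lambda_k\rceil$ if $p>1$, and $\ell_k=1$ if $p=1$. In both cases
\begin{equation}\label{ell}
1\le\ell_k\le2^j\le k,\qquad\sum_{k\in I_j}\ell_k\le2^{j+1},\qquad\ell_k^{1-p}\,\overline m_j\le m_k.
\end{equation}
Let $U_k$ consist of the first $\ell_k$ words of length $k$ of $\mathcal U$, in lexicographic order. Let $R_j$ be the set of all prefixes of the words of $\bigcup_{k\in I_j}U_k$. The words of $U_k$ have $\lceil2^{-h}\ell_k\rceil$ prefixes of length $k-h$, one of which is $1^{k-h}$. So they have at most $2\ell_k$ prefixes which contain the letter $2$. It follows that $\#R_j\le6\cdot2^j$.

For $u\in\mathcal U$, let $h_j(u)$ be the least number of letters to be removed from the end of $u$ to obtain a word of $R_j$. Define
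$$\omega(u)=\Big(\sum_j\delta_j\Big)^{-1}\sum_j\delta_j4^{-h_j(u)}.$$
Then $\omega(\varnothing)=1$, and $\omega(u)/4\le\omega(ua)\le\omega(u)$ for $a\in\{1,2\}$. Since $\sum_u4^{-h_j(u)}\le2\#R_j$, we also have
\begin{equation}\label{omega}
\Omega:=\sum_{u\in\mathcal U}\omega(u)<\infty,\qquad\text{and}\qquad\omega\ge c\,\delta_j\ \text{ on }R_j.
\end{equation}
Put $\beta=1/(2\Omega)$. As $\omega(u)\ge4^{-|u|}$, we have $\Omega\ge2$ and $\beta\le1/4$.

We now consider words $w$ in the letters $0,1,2,3$. Such a word codes, in base $4$, a closed interval $J_w\subset[0,1]$ of length $r_{|w|}$. It can be written uniquely as $w=u_0a_1u_1\cdots a_hu_h$, with $u_i\in\mathcal U$ and $a_i\in\{0,3\}$. We set
$$\pi(w)=\beta^h\,\omega(u_0)\cdots\omega(u_h).$$

\begin{lemma}\label{weight}
The function $\pi$ has the following properties.
\begin{enumerate}
\item[(i)] $\beta\pi(w)\le\pi(wa)\le\pi(w)$ for every letter $a$, and $\pi(waw')=\beta\pi(w)\pi(w')$ if $a\in\{0,3\}$.
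\item[(ii)] If $|w|=|w'|$ and $J_w\cap J_{w'}\ne\emptyset$, then $\pi(w')\ge\beta\pi(w)$.
\item[(iii)] $\sum_{|w|=k}\pi(w)\le\Omega$ for all $k$.
\item[(iv)] If $0<\alpha<1$, then $\limsup_k\sum_{|w|=k}\pi(w)^\alpha=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from the definition. Adjacent intervals of equal length are coded by words $w_0a3^h$ and $w_0(a+1)0^h$, so (i) implies (ii).

Let $\Omega_k$ be the sum of $\omega$ over the words of length $k$ in $\mathcal U$. Let $b_k$ be the sum of $\pi$ over the words of length $k$ which are empty or end in $0$ or $3$. Then $b_0=1$ and $b_k=2\beta\sum_{i<k}b_i\Omega_{k-1-i}$ for $k\ge1$, so $b_k\le1$ by induction. The sum in (iii) equals $\sum_{i\le k}b_i\Omega_{k-i}\le\Omega$.

For (iv), observe that for $0<z<1$,
$$\sum_w\pi(w)^\alpha z^{|w|}\ge\sum_{h\ge0}\Big(2\beta^\alpha z\sum_{u\in\mathcal U}\omega(u)z^{|u|}\Big)^h.$$
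The expression in parentheses tends to $\beta^{\alpha-1}>1$ as $z\to1$. So the power series on the left has radius of convergence less than $1$, and its coefficients are unbounded.
\end{proof}

\subsection{Construction of the space}
Define real numbers $N(w)\ge0$ and $\Delta>0$ by $2^{N(w)}=\pi(w)^{1-q}$ and $2^\Delta=\beta^{1-q}$. Let $z_w$ be the midpoint of $J_w$. Different words have different midpoints. For each integer $i\ge0$, put
$$Z_i=\{z_w:N(w)\le i<N(w)+\Delta\},\qquad f_i(x)=\dist(x,Z_i).$$

\begin{lemma}\label{digits}
Let $|w|=n$ and $x\in J_w$.
\begin{enumerate}
\item[(i)] If $i\ge N(w)$, then $f_i(x)\le r_n$.
\item[(ii)] At most $C$ indices $i<N(w)$ satisfy $f_i(x)\le5r_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N(w0^h)=N(w)+h\Delta$. So if $i\ge N(w)$, then $Z_i$ contains one of the points $z_{w0^h}\in J_w$. This proves (i).

If $f_i(x)\le5r_n$, then there is $z_{w'}\in Z_i$ with $|z_{w'}-x|<6r_n$. If $|w'|\ge n$, items (i) and (ii) of Lemma \ref{weight} give $i\ge N(w')\ge N(w)-6\Delta$. If $|w'|<n$, then $z_{w'}\in r_n\Z$. This leaves at most $12$ words $w'$, and each of them accounts for at most $\Delta+1$ indices.
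\end{proof}

For $x\in[0,1]$ and a sequence $\xi=(\xi_i)_{i\ge0}$ of digits $0$ and $1$, let
$$\Phi(x,\xi)=\big(x,\ \xi_0f_0(x),\ \xi_1f_1(x),\ \dots\big)\in\ell^\infty.$$
We define $X$ as the image of $\Phi$, with the supremum distance. We call $x$ the \emph{abscissa} of $\Phi(x,\xi)$, and $\xi$ a \emph{code} of this point. The $f_i$ are $1$-Lipschitz, so each map $\Phi(\cdot,\xi)$ is an isometric embedding; its image is called a \emph{leaf}. Since $N(w)\le\Delta|w|$, Lemma \ref{digits}(i) shows that $f_i\to0$ uniformly. Hence $\Phi$ is continuous, and $X$ is compact, of diameter $1$.

\begin{lemma}\label{cover}
Let $w$ be a word of length $\nu\ge n$, and let $w'$ be its prefix of length $n$. Let $Y\subset X$ have diameter at most $4r_n$, and suppose that its points have their abscissas in $J_w$. Then $Y$ is a union of at most $C2^{N(w)-N(w')}$ sets of diameter at most $r_\nu$.
\end{lemma}

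\begin{proof}
Choose a code for each point of $Y$, and fix $\Phi(x,\xi)\in Y$. If $\Phi(x',\xi')\in Y$ and $\xi'_i\ne\xi_i$, then $\min\{f_i(x),f_i(x')\}\le4r_n$, so $f_i(x)\le5r_n$. By Lemma \ref{digits}(ii) applied to $w'$, at most $N(w)-N(w')+C$ indices $i<N(w)$ satisfy this inequality. So $(\xi'_i)_{i<N(w)}$ takes at most $C2^{N(w)-N(w')}$ values. By Lemma \ref{digits}(i), two points of $Y$ which give the same value are at distance at most $r_\nu$.
\end{proof}

\begin{lemma}\label{geometry}
The space $X$ is doubling and linearly connected.
\end{lemma}

\begin{proof}
By Lemma \ref{cover} with $\nu=n$, a set of diameter at most $4r_n$ is a union of at most $C$ sets of diameter at most $r_n$. So $X$ is doubling.

Let $y=\Phi(x,\xi)$ and $y'=\Phi(x',\xi')$ be at distance $\epsilon$. Follow a leaf from $y'$ to $\Phi(x,\xi')$, which is within $2\epsilon$ of $y$. Thus $f_i(x)\le2\epsilon$ whenever $\xi_i\ne\xi'_i$. Treat these indices in increasing order. For each of them, follow the current leaf to a zero of $f_i$ nearest to $x$, change the $i$-th digit there, and come back to the abscissa $x$. This excursion has length $2f_i(x)$, which tends to zero as $i\to\infty$. The points of return stay within $2\epsilon$ of $y$, and they reach $y$ or converge to it. We obtain a curve from $y'$ to $y$ which stays within $4\epsilon$ of $y$.
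\end{proof}

\subsection{Proof of Theorem \ref{sharp}}\label{sec:proofsharp}
Fix any nets $V_n$ in $X$ as in the Introduction. We estimate the moduli from above, and then from below.

\begin{lemma}\label{upper}
Let $t\ge1$ and $k\ge3$. For every probability vector $\mu$ on the words of length $k-3$,
$$M_{t,k}\le C\sum_{|w|=k-3}\mu(w)^t\,\pi(w)^{1-q}.$$
\end{lemma}

\begin{proof}
Let $v\in V_n$ have abscissa $x_0$, and put $B=B(v,2r_n)$. Let $\mathcal W$ be the set of words $w'$ of length $n+1$ with $J_{w'}\subset[x_0-2r_n,x_0+2r_n]$. It has at most $16$ elements. For $w'\in\mathcal W$ and $|w|=k-3$, let $Y(w',w)$ be the set of vertices of $V_{n+k}\cap B$ whose abscissa is interior to $J_{w'0w}$. This interval has length $r_{n+k-1}$. By Lemmas \ref{cover} and \ref{weight}(i) and the doubling property,
$$\#Y(w',w)\le C2^{N(w)}=C\pi(w)^{1-q}.$$
The sets $Y(w',w)$ are disjoint. Put $\rho=\mu(w)$ on $Y(w',w)$, and $\rho=0$ elsewhere. It suffices to show that $\rho$ is admissible.

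Take a path of $\Gamma_k(v)$ and stop it just before it first leaves $B$. Its steps are shorter than $r_{n+k-1}\le r_{n+2}$, so its diameter exceeds $r_n-r_{n+2}$. Let $J$ be the smallest interval containing its abscissas. If $f_i\ge r_{n+2}$ on $J$, then the $i$-th digit cannot change along the path, and the corresponding coordinate oscillates by at most $|J|$. Otherwise, that coordinate stays in $[0,|J|+r_{n+2}]$. Hence
$$|J|\ge r_n-2r_{n+2}\ge2r_{n+1},$$
and $J$ contains $J_{w'}$ for some $w'\in\mathcal W$. As the steps are shorter than $r_{n+k-1}$, the path meets $Y(w',w)$ for every $w$. So the sum of $\rho$ along it is at least $1$.
\end{proof}

\begin{lemma}\label{lower}
We have $\inf_kM_{q,k}>0$.
\end{lemma}

\begin{proof}
Let $n\ge2$, and let the digits of $\xi$ be independent and uniform. For each word $w$ of length $n$, let $y_w$ be the first vertex of $V_n$, in some fixed order, at distance less than $r_n$ from $\Phi(z_w,\xi)$. Listed by increasing $z_w$, these vertices form a path of $G_n$. Its endpoints are more than $1-3r_n>3r_1$ apart, so it belongs to $\Gamma_{n-1}(v)$ for some $v\in V_1$. Let $\rho$ be the maximum of optimal functions for $\Mod_q\Gamma_{n-1}(v)$, $v\in V_1$. Then $\sum\rho^q\le CM_{q,n-1}$, and $\sum_w\rho(y_w)\ge1$ for every $\xi$.

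Let $Y_w$ be the set of vertices of $V_n$ whose abscissa is at distance less than $r_n$ from $z_w$. It contains $y_w$, and each vertex belongs to at most two of these sets. Two codes with the same $y_w$ agree at every index $i$ with $f_i(z_w)\ge2r_n$. By Lemma \ref{digits}(ii), we get $\PP(y_w=y)\le C2^{-N(w)}=C\pi(w)^{q-1}$ for every $y$. H\"older's inequality and Lemma \ref{weight}(iii) now give
$$1\le\sum_w\big(\EE\,\rho(y_w)^q\big)^{1/q}\le C\sum_w\pi(w)^{1/q'}\Big(\sum_{y\in Y_w}\rho(y)^q\Big)^{1/q}\le CM_{q,n-1}^{1/q}.$$
The constant does not depend on $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
By Lemma \ref{geometry}, $X$ is a doubling, linearly connected continuum. In particular $\dim_{AR}X=\dim_{CA}X$. Lemma \ref{lower} and Theorem \ref{known} show that this number is at least $q$.

Let $t>q$ and $\alpha=(q-1)/(t-1)<1$. Lemma \ref{upper}, with $\mu$ proportional to $\pi^\alpha$, gives
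$$M_{t,k}\le C\Big(\sum_{|w|=k-3}\pi(w)^\alpha\Big)^{1-t}.$$
By Lemma \ref{weight}(iv), $\liminf_kM_{t,k}=0$. Therefore $\dim_{AR}X=q$.

Finally, let $k\in I_j$ with $k\ge3$. The words of $U_k$ have at least $\ell_k/8$ prefixes of length $k-3$. These belong to $R_j$, where $\pi=\omega\ge c\,\delta_j$ by \eqref{omega}. Take $\mu$ uniform on them. By Lemma \ref{upper} and \eqref{ell},
$$M_{p,k}\le C\ell_k^{1-p}\delta_j^{1-q}=C\ell_k^{1-p}\,\overline m_j\le Cm_k,$$
which is the required bound.
\end{proof}

\subsection{Rates of divergence and cut sets}\label{sec:cons}
Given a sequence $m$, put $a_k=m_k^{-1/(q-1)}$. The $j$-th term of \eqref{wiener} is
\begin{equation}\label{term}
2^{j(1-1/s)}\,\|a\|_{\ell^s(I_j)},\qquad\text{where }1-\frac1s=\frac{q-p}{q-1}.
\end{equation}
By H\"older's inequality, $\sum_ka_k\le W_{p,q}(m)$. If $m$ is nondecreasing, we also have $W_{p,q}(m)\le\sum_j2^ja_{2^j}\le2\sum_ka_k$.

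\begin{proof}[Proof of Corollary \ref{rates}]
Take $q=Q$ and $m_k=1+M_{p,k}$. By Theorem \ref{main}, $W_{p,Q}(m)<\infty$, and so $\sum_ka_k<\infty$. Moreover the terms \eqref{term} tend to zero. Since $a_k\le\|a\|_{\ell^s(I_j)}$ for $k\in I_j$, this gives $k^{Q-p}/m_k\to0$.

The first optimality statement follows from Theorem \ref{sharp} and the bound $W_{p,Q}(m)\le2\sum_ka_k$. For the second, choose an infinite set $\mathcal K$ of positive integers on which $\psi\ge1$, and such that $\sum_{k\in\mathcal K}\psi(k)^{-1/(2Q-2)}<\infty$. Put $m_k=\psi(k)^{1/2}k^{Q-p}$ on $\mathcal K$, and $m_k=2^k$ elsewhere. Bounding the $\ell^s$ norm in \eqref{term} by the $\ell^1$ norm, we get
$$W_{p,Q}(m)\le\sum_k\big(k^{Q-p}/m_k\big)^{1/(Q-1)}<\infty.$$
The space given by Theorem \ref{sharp} satisfies $M_{p,k}\le\psi(k)k^{Q-p}$ for all large $k\in\mathcal K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cuts}]
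Let $v\in V_n$, and consider the balls which the hypothesis provides for $x=v$, $r=r_n$ and $k$. Given a path of $\Gamma_k(v)$, join its consecutive distinct vertices by continua of diameter at most $4Lr_{n+k}$. Their union meets one of these balls. So the path has a vertex within $(4L+1)r_{n+k}$ of one of their centers. The indicator function of the set of all such vertices is admissible, and the doubling property gives $M_{1,k}=O(m_k)$. The first assertion follows from Theorem \ref{main}.

If $q-1>\liminf_k\log m_k/\log k$, then the terms \eqref{term} with $p=1$ are unbounded. So $W_{1,q}(m)=\infty$, which gives the second assertion.
\end{proof}

\end{document}
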